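\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,array,booktabs,longtable}
\usepackage{hyperref}

\newcolumntype{C}{>{$}c<{$}}
\newcolumntype{L}{>{$}l<{$}}
\newcolumntype{R}{>{$}r<{$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\KKK{{\mathcal K}}
\def\OOO{{\mathcal O}}
\def\RRR{{\mathcal R}}
\def\bangle#1{{\langle #1 \rangle}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Res}{Res}

\title[Fano fourfolds with a hypersurface Cox ring]
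{On smooth Fano fourfolds with a \\ hypersurface Cox ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of the smooth Fano
fourfolds of Picard number two with a spread hypersurface Cox ring.
It yields the 67 families of Hausen, Laface and Mauz and four
families missing from their list.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety is Fano if its anticanonical class
is ample. Up to dimension three, these varieties are classified, by work
of del Pezzo, Iskovskikh and Mori/Mukai; see~\cite{IsPr,MM}.
In dimension four, complete lists exist under additional hypotheses,
for example in the toric case~\cite{Ba} and, for Picard number two,
in the presence of a torus action of complexity one~\cite{FaHaNi}.
Hausen, Laface and Mauz~\cite{HLM} treated the fourfolds of Picard
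number two whose Cox ring has a single, sufficiently general relation.
The purpose of this article is to give a short and complete proof
of their classification, and to correct the list.

We use the terminology of~\cite{HLM}. A smooth Fano variety $X$ with
divisor class group $K = \Cl(X)$ has a \emph{hypersurface Cox ring} if
$$
\RRR(X) \ = \ \bigoplus_{K} \Gamma(X,\OOO_X(D))
\ = \ R_g \ := \ \CC[T_1,\ldots,T_r]/\bangle{g},
$$
where the $T_i$ give a minimal system of homogeneous generators and
$g \ne 0$ is homogeneous. The degrees $w_i = \deg(T_i)$ and
$\mu = \deg(g)$ are the \emph{specifying data} of~$X$.
The ring $R_g$ is \emph{spread} if the Newton polytope of $g$ contains
the exponent vectors of all monomials of degree $\mu$.
Specifying data define a \emph{general smooth Fano hypersurface Cox
ring} if, for all $g$ in a non-empty open set of polynomials of
degree~$\mu$, the $K$-graded algebra $R_g$ is the hypersurface Cox ring
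of a smooth Fano variety.
For a fourfold of Picard number two, we have $K \cong \ZZ^2$
by~\cite[Prop.~2.1.2]{IsPr}, and thus $r = 7$.

In the table below, exponents indicate repetition, and an empty entry
repeats the one above it.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth Fano fourfold of Picard number two with a spread
hypersurface Cox ring. Then there is an identification $\Cl(X) = \ZZ^2$
such that the nef cone is the positive quadrant and the specifying data,
the anticanonical class $-\KKK$ and the number $\KKK^4$ are as in one of
the following items.

{\footnotesize
\begin{longtable}{rLCCR}
\toprule
\textup{No.} & w_1,\ldots,w_7 & \mu & -\KKK & \KKK^4 \\
\midrule
\endhead
$1$ & (1,0)^4,(0,1)^3 & (1,1) & (3,2) & 432 \\
$2$ & & (2,1) & (2,2) & 256 \\
$3$ & & (3,1) & (1,2) & 80 \\
$4$ & & (1,2) & (3,1) & 270 \\
$5$ & & (2,2) & (2,1) & 112 \\
$6$ & & (3,2) & (1,1) & 26 \\
$7$ & (1,0)^4,(0,1)^2,(-1,1) & (1,1) & (2,2) & 416 \\
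$8$ & & (1,2) & (2,1) & 163 \\
$9$ & & (2,1) & (1,2) & 224 \\
$10$ & & (2,2) & (1,1) & 52 \\
$11$ & (1,0)^4,(0,1)^2,(-2,1) & (1,1) & (1,2) & 464 \\
$12$ & & (1,2) & (1,1) & 98 \\
$13$ & (1,0)^3,(0,1),(-1,1)^3 & (-1,2) & (1,2) & 352 \\
$14$ & & (-1,3) & (1,1) & 65 \\
$15$ & (1,0)^3,(0,1),(-1,1)^2,(-2,1) & (-2,3) & (1,1) & 83 \\
$16$ & (1,0)^4,(0,1),(-1,1)^2 & (1,1) & (1,2) & 352 \\
$17$ & & (1,2) & (1,1) & 81 \\
$18$ & (1,-1),(1,0)^3,(0,1)^3 & (3,1) & (1,1) & 38 \\
$19$ & & (2,1) & (2,1) & 192 \\
$20$ & & (1,1) & (3,1) & 432 \\
$21$ & (2,-1),(1,0)^3,(0,1),(-1,1)^2 & (2,1) & (1,1) & 113 \\
$22$ & (1,0)^3,(0,1)^2,(-1,1)^2 & (0,2) & (1,2) & 272 \\
$23$ & & (0,3) & (1,1) & 51 \\
$24$ & (1,0)^3,(0,1),(0,2),(-1,1)^2 & (0,4) & (1,1) & 34 \\
$25$ & (1,0)^3,(0,2),(0,3),(-1,1)^2 & (0,6) & (1,1) & 17 \\
$26$ & (1,0)^4,(1,1),(0,1)^2 & (2,2) & (3,1) & 216 \\
$27$ & (1,0)^4,(2,1),(0,1)^2 & (4,2) & (2,1) & 64 \\
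$28$ & (1,0)^4,(3,1),(0,1)^2 & (6,2) & (1,1) & 8 \\
$29$ & (1,0)^3,(1,1),(0,1)^3 & (2,2) & (2,2) & 192 \\
$30$ & & (3,3) & (1,1) & 18 \\
$31$ & (1,0)^3,(2,1),(0,1)^3 & (4,2) & (1,2) & 48 \\
$32$ & (1,0)^3,(2,2),(0,1)^3 & (4,4) & (1,1) & 12 \\
$33$ & (1,0)^3,(0,1),(-1,2),(-1,1),(-2,1) & (-2,4) & (1,1) & 50 \\
$34$ & (1,0)^2,(0,1)^4,(-1,1) & (0,2) & (1,3) & 378 \\
$35$ & & (0,3) & (1,2) & 144 \\
$36$ & & (0,4) & (1,1) & 20 \\
$37$ & (1,0)^2,(0,1)^3,(0,2),(-1,1) & (0,4) & (1,2) & 96 \\
$38$ & (1,0)^2,(0,1)^3,(0,3),(-1,1) & (0,6) & (1,1) & 10 \\
$39$ & (1,0)^2,(0,1)^2,(0,2),(0,3),(-1,1) & (0,6) & (1,2) & 48 \\
$40$ & (1,0)^3,(0,1)^3,(-1,1) & (0,2) & (2,2) & 352 \\
$41$ & & (0,3) & (2,1) & 99 \\
$42$ & (1,0)^3,(0,1)^3,(-2,1) & (0,2) & (1,2) & 304 \\
$43$ & & (0,3) & (1,1) & 54 \\
$44$ & (1,0)^3,(0,1)^2,(0,2),(-1,1) & (0,4) & (2,1) & 66 \\
$45$ & (1,0)^3,(0,1)^2,(0,2),(-2,1) & (0,4) & (1,1) & 36 \\
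$46$ & (1,0)^3,(0,1),(0,2),(0,3),(-1,1) & (0,6) & (2,1) & 33 \\
$47$ & (1,0)^3,(0,1),(0,2),(0,3),(-2,1) & (0,6) & (1,1) & 18 \\
$48$ & (1,-1)^2,(1,0),(0,1)^3,(-1,2) & (0,2) & (2,1) & 433 \\
$49$ & (1,-1)^2,(1,0),(0,1)^3,(-2,3) & (0,3) & (1,1) & 145 \\
$50$ & (1,0)^3,(1,1),(0,1)^2,(-1,1) & (2,2) & (1,2) & 144 \\
$51$ & (1,0)^3,(1,2),(0,1)^2,(-1,1) & (2,4) & (1,1) & 22 \\
$52$ & (2,-1),(1,0)^2,(1,1),(0,1),(-1,1)^2 & (2,2) & (1,1) & 65 \\
$53$ & (1,-1),(1,0),(0,1)^4,(-1,2) & (0,2) & (1,3) & 431 \\
$54$ & & (0,4) & (1,1) & 62 \\
$55$ & (1,-2),(1,0),(0,1)^4,(-1,3) & (0,3) & (1,2) & 376 \\
$56$ & (1,-3),(1,0),(0,1)^4,(-1,4) & (0,4) & (1,1) & 341 \\
$57$ & (1,-1),(1,0),(0,1)^3,(0,3),(-1,2) & (0,6) & (1,1) & 31 \\
$58$ & (1,0)^2,(0,1)^4,(0,3) & (0,6) & (2,1) & 16 \\
$59$ & (1,0)^2,(0,1)^3,(0,2),(0,3) & (0,6) & (2,2) & 64 \\
$60$ & (1,-1),(1,0),(0,1)^3,(0,2),(0,3) & (0,6) & (2,1) & 80 \\
$61$ & (1,0)^2,(0,1)^4,(0,2) & (0,4) & (2,2) & 128 \\
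$62$ & (1,-1),(1,0),(0,1)^4,(0,2) & (0,4) & (2,1) & 160 \\
$63$ & (1,0)^2,(0,1)^5 & (0,3) & (2,2) & 192 \\
$64$ & (1,-1),(1,0),(0,1)^5 & (0,3) & (2,1) & 240 \\
$65$ & (1,0)^2,(0,1)^5 & (0,2) & (2,3) & 432 \\
$66$ & (1,-1),(1,0),(0,1)^5 & (0,2) & (2,2) & 480 \\
$67$ & (1,-2),(1,0),(0,1)^5 & (0,2) & (2,1) & 624 \\
\midrule
$68$ & (1,0)^2,(0,1)^5 & (0,4) & (2,1) & 32 \\
$69$ & (1,0)^4,(1,1),(0,1),(-1,1) & (2,2) & (2,1) & 130 \\
$70$ & (1,0)^4,(2,1),(0,1),(-1,1) & (4,2) & (1,1) & 30 \\
$71$ & (1,0)^4,(1,1),(0,1),(-2,1) & (2,2) & (1,1) & 80 \\
\bottomrule
\end{longtable}
}

\noindent
Conversely, every item defines a general smooth Fano hypersurface Cox
ring. Smooth Fano fourfolds whose specifying data belong to different
items are not isomorphic.
\end{theorem}

We first compare the statement, and then the proof, with earlier work.

\begin{remark}
Numbers 1 to 67 are the items of~\cite[Thm.~1.1]{HLM}, in the same order.
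The coordinates used there are obtained by applying
$(x,y) \mapsto xv + yv'$ and reordering the $w_i$, where $v,v'$ are as
follows.
\begin{center}
\small
\begin{tabular}{l|L}
Numbers & v, \ v' \\
\hline
1--12, 18--20, 29--32 & (1,0), \ (0,1) \\
13--17, 21 & (1,0), \ (1,1) \\
22--25, 34--41, 44, 46, 50, 51 & (0,1), \ (1,1) \\
26--28 & (0,1), \ (1,0) \\
33, 42, 43, 45, 47 & (0,1), \ (1,2) \\
48 & (1,2), \ (1,1) \\
49 & (1,3), \ (1,2) \\
52 & (1,1), \ (1,2) \\
53--67, where $w_1 = (1,-n)$ & (n,1), \ (1,0)
\end{tabular}
\end{center}
\end{remark}

\begin{remark}
Numbers 68 to 71 are missing from~\cite[Thm.~1.1]{HLM}.
So the completeness claim made there holds only after adding these four
items; all its other assertions are contained in Theorem~\ref{thm:main}.
Number~68 is the product of $\PP_1$ and a smooth quartic threefold.
This product is mentioned by B\"auerle and Mauz~\cite{BaMa} as a
smoothing of one of their locally factorial fourfolds.
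Numbers 69, 70, 71 are the double covers of the bundle
$\PP(\OOO \oplus \OOO(m))$ over $\PP_3$ given, after completing the
square, by
$$
T_5^2 \ = \ f_{2c}T_6^2 + f_{2c+m}T_6T_7 + f_{2c+2m}T_7^2,
\qquad
(c,m) \ = \ (1,1), \ (2,1), \ (1,2),
$$
with forms $f_d$ of degree $d$ in $T_1,\ldots,T_4$.
We do not claim that these varieties are new, but we have not seen their
omission recorded. Note that the values $\KKK^4 = 32, 130, 30$ do not
occur among the first 67 items.
\end{remark}

\begin{remark}
The proof in~\cite{HLM} runs through five constellations of degrees in
the effective cone, with multistage case distinctions; a part of it is
presented there and the rest is deferred to~\cite{Ma}.
It uses the smoothness of the small $\QQ$-factorial modifications of a
Fano fourfold~\cite{Ca} and the Cox rings of Fano threefolds~\cite{DHHKL}.
The candidates are then verified one by one, in some cases by computer.

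We work on $X$ alone and take the two linear forms cutting out its nef
cone as coordinates, in the spirit of the two-ray method of
Mori and Mukai~\cite{MM}.
Then the positive part of each row of the degree matrix is governed by a
short list, see Proposition~\ref{prop:rows}, and it remains to fit two
rows together. A single argument verifies all items.
We need neither small modifications, nor the classification of Fano
threefolds, nor a computer. A few elementary observations are taken
from~\cite{HLM}; they are credited and proved where they occur.
\end{remark}

\tableofcontents

\section{Mori dream spaces}

This section collects the standard facts on Cox rings that we use, and
draws first conclusions on the relation $g$.

Let $K$ be a free abelian group of finite rank. Grade
$S = \CC[T_1,\ldots,T_r]$ by $\deg(T_i) = w_i \in K$.
The grading is \emph{pointed} if the $w_i$ are non-zero and generate a
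cone in $K_\QQ$ that contains no line.
For $g \in S_\mu$, the torus $H = \Spec \CC[K]$ acts on
$\bar X = V(g) \subseteq \CC^r$.
The \emph{support} of $x \in \CC^r$ is the set of indices $i$ with
$x_i \ne 0$. The isotropy group of $x$ is trivial if and only if the
$w_i$ with $i$ in the support generate~$K$.
For $x \in \bar X$ and $u \in K$, set
$$
\omega_x \ := \ \cone(w_i; \ x_i \ne 0),
\qquad\qquad
\bar X^{ss}(u) \ := \ \{x \in \bar X; \ u \in \omega_x\}.
$$
We write $e_1,\ldots,e_r$ for the standard basis of $\CC^r$.
For $I \subseteq \{1,\ldots,r\}$, we denote by $g_I$ the polynomial
obtained from $g$ by putting $T_i = 0$ for all $i \notin I$.

The following two statements are part of the general theory;
see~\cite[Sections~1.4, 1.6 and 3.1--3.3]{ADHL}, in particular
Propositions~3.3.2.9 and~3.3.3.2 there.

\begin{proposition}
\label{prop:cox}
Let $X$ be a smooth projective variety with free divisor class group $K$
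and hypersurface Cox ring $R_g$.
\begin{enumerate}
\item
The ring $R_g$ is factorial and the grading is pointed.
\item
The set $\hat X := \bar X^{ss}(u)$ is the same for all ample $u \in K$.
It is smooth, its complement in $\bar X$ has codimension at least two,
and $H$ acts freely on it with quotient $X$.
\item
The nef cone of $X$ is the intersection of the $\omega_x$, where
$x \in \hat X$.
\item
The anticanonical class of $X$ is $w_1 + \ldots + w_r - \mu$.
\end{enumerate}
\end{proposition}

\begin{proposition}
\label{prop:converse}
Let the grading be pointed and $R_g$ factorial. Let $u \in K$ be such
that $\bar X^{ss}(u)$ is smooth, has a complement of codimension at least
two in $\bar X$ and is acted on freely by $H$.
Then $\bar X^{ss}(u)/H$ is a smooth projective variety with divisor class
group $K$ and Cox ring $R_g$, and $u$ is ample on it.
\end{proposition}

The second assertion of the next lemma is a case
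of~\cite[Prop.~2.4]{HLM}. The third one is our only use of spreadness.

\begin{lemma}
\label{lem:relation}
In the situation of Proposition~\ref{prop:cox}, the relation $g$ has no
linear term and the following holds.
\begin{enumerate}
\item
For every $i$, the polynomial $g|_{T_i=0}$ is irreducible.
\item
A linear form on $K$ that is positive on $\mu$ is positive on at least
three of $w_1,\ldots,w_r$.
\item
If $R_g$ is spread and $\mu = kw_i$ with $k \in \ZZ$, then $T_i^k$ is a
monomial of $g$ and $k \ge 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear term of $g$ would make a generator redundant.
So $T_i$ does not lie in the square of the ideal
$\bangle{T_1,\ldots,T_r} \subseteq R_g$. Hence $T_i$ is irreducible and
thus prime in~$R_g$. As $g$ is irreducible, $g|_{T_i=0}$ is non-zero,
and~(i) follows.
If~(ii) fails, then there are $i \ne j$ such that every monomial of $g$
involves $T_i$ or $T_j$. Then $T_j$ divides $g|_{T_i=0}$, which is
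therefore linear by~(i); a contradiction.
For~(iii), note that $ke_i$ is a vertex of the convex hull of all
exponent vectors of degree $\mu$.
\end{proof}

\section{General hypersurface Cox rings}

Here we provide a factoriality criterion that will apply to all items of
Theorem~\ref{thm:main}. Reading off factoriality from the Newton polytope
goes back to Dolgachev~\cite{Do}. Our tool is the following Lefschetz
theorem, which serves to compute Cox rings of hypersurfaces
also in~\cite{ArLa,HaMaWr,HeLaUg}.

\begin{theorem}[{Ravindra and Srinivas~\cite[Thm.~1]{RaSr}}]
\label{thm:rs}
Let $W$ be a normal complex projective variety of dimension at least four
and $Y$ a general member of a base point free ample linear system on $W$.
Then the restriction $\Cl(W) \to \Cl(Y)$ is an isomorphism.
\end{theorem}

Given a pointed grading of $S$, a degree $\mu$ and
$I \subseteq \{1,\ldots,r\}$, consider the polytopes
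$$
\Delta \ := \ \Bigl\{\nu \in \QQ^r_{\ge 0}; \ \sum \nu_i w_i = \mu\Bigr\},
\qquad
\Delta_I \ := \ \{\nu \in \Delta; \ \nu_i = 0 \text{ for } i \notin I\}.
$$

\begin{proposition}
\label{prop:ufd}
Assume that $\Delta$ has integral vertices and
$$
\dim \Delta \ge 4,
\qquad
\dim \Delta_I \ge 2 \ \text{ if } |I| = r-1,
\qquad
\Delta_I \ne \emptyset \ \text{ if } |I| = r-2.
$$
Then, for general $g \in S_\mu$, the ring $R_g$ is factorial and
$T_1,\ldots,T_r$ are pairwise non-associated primes in $R_g$.
\end{proposition}

\begin{proof}
Let $|I| \ge r-1$. The monomials with exponent vector in $\Delta_I$
define a morphism from $(\CC^*)^I$ to a projective space whose image has
dimension $\dim \Delta_I \ge 2$.
By Bertini's theorem~\cite[Thm.~6.3]{Jo}, the zero scheme of $g_I$ in
$(\CC^*)^I$ is reduced and irreducible.
By the last hypothesis, no variable divides $g_I$.
So $g_I$ is irreducible. It follows that $R_g$ is a domain and that the
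$T_i$ are pairwise non-associated primes in it.

Fix a vertex $\nu$ of $\Delta$ and let $M \subseteq \ZZ^r$ consist of the
lattice points in the linear span of $\Delta - \nu$.
Let $W$ be the normal projective toric variety of the lattice polytope
$\Delta - \nu \subseteq M_\QQ$. Then $f := T^{-\nu}g \in \CC[M]$ defines a
general member $Y$ of a base point free ample linear system on $W$;
in particular, $Y$ is normal.
The group $\Cl(W)$ is generated by divisors in the complement of the open
torus. By Theorem~\ref{thm:rs}, the same holds for $\Cl(Y)$.
Hence $\CC[M]/\bangle{f}$ is factorial.
As $M$ is a direct summand of $\ZZ^r$, the localization of $R_g$ by
$T_1 \cdots T_r$ is a Laurent polynomial ring over $\CC[M]/\bangle{f}$
and thus factorial.
By Nagata's criterion~\cite[Lemma~19.20]{Ei}, a noetherian domain is
factorial if it becomes so after inverting prime elements.
\end{proof}

\section{Degree matrices}

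We introduce the coordinates for the classification and describe the
possible rows of the degree matrix. The result is
Proposition~\ref{prop:rows}.

\begin{setting}
\label{set:main}
Let $X$ be a smooth Fano fourfold of Picard number two with a spread
hypersurface Cox ring $R_g$. Write its nef cone as
$\lambda = \{a \ge 0, \, b \ge 0\}$ with surjective linear forms
$a,b \colon K \to \ZZ$ and set
$$
a_i := a(w_i), \qquad b_i := b(w_i), \qquad
\alpha := a(\mu), \qquad \beta := b(\mu).
$$
We speak of the \emph{$a$-row} $(a_1,\ldots,a_7)$, the \emph{$b$-row}
$(b_1,\ldots,b_7)$ and the \emph{columns} $(a_i,b_i)$.
As soon as $(1,0)$ or $(0,1)$ is known to be a column, the map
$(a,b) \colon K \to \ZZ^2$ is an isomorphism, and we use it to identify
$K$ with $\ZZ^2$. The Fano condition reads
\begin{equation}
\label{eq:fano}
a_1 + \ldots + a_7 \ > \ \alpha,
\qquad\qquad
b_1 + \ldots + b_7 \ > \ \beta.
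\end{equation}
The effective cone contains $\lambda$ but no line. So $a$ or $b$ is
positive on any non-zero effective class, and $\{1,\ldots,7\}$ is the
disjoint union of
$$
A := \{i; \ a_i > 0 \ge b_i\},
\qquad
B := \{j; \ b_j > 0 \ge a_j\},
\qquad
C := \{l; \ a_l, b_l > 0\}.
$$
For $i \in A$ and $j \in B$, the form $b$ vanishes on the non-zero
effective class $b_jw_i - b_iw_j$. This gives
\begin{equation}
\label{eq:pointed}
a_ib_j \ > \ |a_j| \, |b_i|
\qquad \text{for all } i \in A, \ j \in B.
\end{equation}
Swapping $a$ and $b$ swaps $A$ and $B$ and preserves the setting.
We use the statements of this section also in their swapped form.
\end{setting}

The second assertion of the next lemma is contained
in~\cite[Prop.~2.8]{HLM}.

\begin{lemma}
\label{lem:support}
In Setting~\ref{set:main}, the following holds.
\begin{enumerate}
\item
A point of $\bar X$ lies in $\hat X$ if and only if its support meets
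both $A$ and $B$. Moreover, $|A| \ge 2$ and $|B| \ge 2$.
\item
We have $|C| \le 1$. If $l \in C$, then $g$ has a monomial $T_l^k$ with
$k \ge 2$.
\item
There is a point $0 \ne z \in \bar X$ with $a_j = 0$ for all $j$ in its
support. In particular, the $a$-row contains a zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cox}, a point $x \in \bar X$ lies in $\hat X$
if and only if $\lambda \subseteq \omega_x$, which means that its support
meets $A$ and $B$. Since $\hat X$ meets every divisor
$V(T_i) \subseteq \bar X$, neither $A$ nor $B$ is a singleton.

For a non-zero $x \in \bar X$ supported in $C$, the cone $\omega_x$ would
contain an ample class. So $x$ would lie in $\hat X$, contradicting~(i).
Hence $g_C$ vanishes only at the origin of $\CC^C$, which gives~(ii).

By Proposition~\ref{prop:cox}~(iii), the ray $\lambda \cap \{a = 0\}$
bounds $\omega_x$ for some $x \in \hat X$.
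Then $a_i \ge 0$ on the support of $x$, with equality at least once.
The limit $z$ of $(t^{a_1}x_1,\ldots,t^{a_7}x_7)$ for $t \to 0$ is as
wanted in~(iii).
\end{proof}

The following is a version of~\cite[Lemmas~5.6 and~5.7]{HLM};
see also~\cite[Sec.~2]{BaMa}.

\begin{lemma}
\label{lem:triple}
In Setting~\ref{set:main}, let $i \in A$ and let $j,k \notin A$ be
distinct.
\begin{enumerate}
\item
If $w_i,w_j$ do not generate $K$, then $g_{\{i,j\}} \ne 0$.
\item
If $w_i,w_j,w_k$ do not generate $K$, then a power of $T_i$ is a
monomial of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j \in C$, assertion~(i) follows from Lemma~\ref{lem:support}~(ii).
If $j \in B$ and $g_{\{i,j\}} = 0$, then $e_i + e_j$ is a point of
$\hat X$, so its isotropy group is trivial. This proves~(i).
In~(ii), one of $j,k$ lies in $B$. As $H$ acts freely on $\hat X$, no point
of $\bar X$ has support $\{i,j,k\}$. Thus $g_{\{i,j,k\}}$ has no zero in
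$(\CC^*)^3$ and hence is a single term.
By~(i), this term involves neither $T_k$ nor $T_j$.
\end{proof}

By a \emph{type} we mean a tuple $(c_1,\ldots,c_s;d)$ of positive integers,
where $3 \le s \le 5$ and the order of the $c_i$ is ignored, such that the
$c_i$ are pairwise coprime divisors of~$d$ and the \emph{index}
$\iota := c_1 + \ldots + c_s - d$ is positive.
These are the familiar numerical conditions for smooth Fano hypersurfaces
in weighted projective spaces. We call $(1^{s-1},d;d)$, where $d \ge 1$,
a \emph{linear} type; its index is $s-1$.

\begin{lemma}
\label{lem:types}
The non-linear types are the following; all of them satisfy
$\iota \le s-2$.
$$
\begin{array}{c|l|l|l}
 & \iota = 1 & \iota = 2 & \iota = 3 \\
\hline
s=3 & (1^3;2) & & \\
s=4 & (1^4;3), \ (1^3,2;4), \ (1^2,2,3;6) & (1^4;2) & \\
s=5 & (1^5;4), \ (1^4,3;6) & (1^5;3), \ (1^4,2;4), \ (1^3,2,3;6) & (1^5;2)
\end{array}
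$$
\end{lemma}

\begin{proof}
Let $c$ be the largest of the $c_i$. If three of the $c_i$ exceed one,
then $d \ge 6c$, contradicting $\iota > 0$.
If precisely two exceed one, say $c' < c$, then $cc' \le d < c + c' + 3$
forces $(c',c,d) = (2,3,6)$.
If only $c$ exceeds one and $d \ne c$, then $2c \le d < c+4$ gives
$(c,d) = (2,4)$ or $(3,6)$. If $c = 1$, then $d < s$.
\end{proof}

\begin{proposition}
\label{prop:rows}
In Setting~\ref{set:main}, the $a$-row has the following properties.
\begin{enumerate}
\item
If $\alpha \le 0$, then $C$ is empty and $a_i = 1$ for all $i \in A$.
\item
If $\alpha > 0$, then the positive entries form a type with $d = \alpha$.
Its index exceeds the sum of the absolute values of the negative entries.
\item
If $\alpha > 0$ and there are at least two negative entries, then the row
is a permutation of $(1,1,1,\alpha,0,-1,-1)$.
\item
If there are at least two zeros, then $a_i = 1$ for every $i \in A$ such
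that no power of $T_i$ is a monomial of $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove~(i). The set $C$ is empty by Lemma~\ref{lem:support}~(ii).
Take $i \in A$ and $z$ as in Lemma~\ref{lem:support}~(iii).
Because of $\alpha \le 0$, any monomial of $g$ involving $T_i$ also
involves some $T_j$ with $a_j < 0$. Thus $g(z + e_i) = g(z) = 0$ and
$z + e_i \in \hat X$. Since this point has trivial isotropy group,
$a_i$ generates $a(K) = \ZZ$.

We prove~(ii). By Lemma~\ref{lem:relation}~(ii) and $|B| \ge 2$, the number
$s$ of positive entries satisfies $3 \le s \le 5$.
Fix $j \in B$ with $a_j = 0$. If $a_i > 1$, then $w_j,w_i$ do not generate
$K$. So $g_{\{i,j\}} \ne 0$ by Lemma~\ref{lem:triple}~(i), and $a_i$
divides $\alpha$. If two positive entries $a_i,a_k$ had a common prime
factor, then $w_j,w_i,w_k$ would not generate $K$. By
Lemma~\ref{lem:triple}~(ii), a power of $T_j$ would be a monomial of $g$,
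contradicting $\alpha > 0$. The rest is~\eqref{eq:fano}.

In~(iii), we have $s \le 4$, as the row also contains a zero, and
$\iota \ge 3$. By Lemma~\ref{lem:types}, the type is linear with $s = 4$
and $\iota = 3$. The assertion follows.
For~(iv), apply Lemma~\ref{lem:triple}~(ii) to $i$ and two indices $j,k$
with $a_j = a_k = 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $X$ be as in Setting~\ref{set:main}. After swapping $a$ and $b$ if
necessary, we have $\beta > 0$.
Parts I, II and III of the proof find the specifying data for
$\alpha > 0$, $\alpha = 0$ and $\alpha < 0$, respectively.
Part~IV shows that all items occur. Part~V computes $\KKK^4$ and
separates the items.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part I]
Assume $\alpha, \beta > 0$. Then no power of a variable $T_i$ with
$i \in A \cup B$ is a monomial of $g$. Both rows have at least three
positive entries. So, up to swapping, $(|A|,|C|,|B|)$ is one of
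$$
(4,0,3), \qquad (3,1,3), \qquad (4,1,2).
$$
We may assume that the $b$-row has at least two zeros.
Indeed, otherwise it has at least two negative entries, and
Proposition~\ref{prop:rows}~(iii) gives $|A| = |B| = 3$.
If now the $a$-row has at least two zeros, we swap. If not, then both rows
are as in Proposition~\ref{prop:rows}~(iii). Each of them has two
entries $-1$ and at most one entry exceeding one. Hence $(1,-1)$ and
$(-1,1)$ are columns, contradicting~\eqref{eq:pointed}.

By Proposition~\ref{prop:rows}~(iii) and~(iv), the $b$-row has at most one
negative entry and $b_j = 1$ holds for all $j \in B$.
In particular, $(0,1)$ is a column and $K = \ZZ^2$.
By Proposition~\ref{prop:rows}~(iii), the $a_j$ with $j \in B$ are, up to
order,
$$
\text{(a)} \ \ (0,0,-m),
\qquad
\text{(b)} \ \ (0,-1,-1)
\qquad \text{or} \qquad
\text{(c)} \ \ (0,-m),
$$
where $m \ge 0$. In Cases~(a) and~(b) we number such that these entries
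are $a_5,a_6,a_7$ and such that $b_1 = -n \le 0$ and $b_2 = b_3 = 0$.
Then either $C = \emptyset$ and $b_4 = 0$, or $C = \{4\}$ and
$\mu = kw_4$ with $k \ge 2$.

\medskip\noindent
\emph{Case~(a).}
Proposition~\ref{prop:rows}~(iv) gives $a_i = 1$ for $i \in A$,
and~\eqref{eq:pointed} gives $mn = 0$.
If $C = \emptyset$, then~\eqref{eq:fano} says
$$
\alpha + m \ \le \ 3, \qquad\qquad \beta + n \ \le \ 2.
$$
We obtain Numbers 1--12 for $n = 0$ and Numbers 18--20 for $n = 1$.
If $C = \{4\}$, then we achieve $n = 0$ by swapping, and~\eqref{eq:fano}
says
$$
(k-1)a_4 + m \ \le \ 2, \qquad\qquad (k-1)b_4 \ \le \ 2.
$$
For $m = 0$ we obtain, up to swapping, Numbers 29--32, and for $m = 1$
Numbers 50 and 51.

\medskip\noindent
\emph{Case~(b).}
Here $w_6 = w_7 = (-1,1)$. Lemma~\ref{lem:triple}~(ii) yields
$a_i + b_i = \det(w_i,w_6) = 1$ for all $i \in A$.
Thus $a_1 = n+1$ and $a_2 = a_3 = 1$.
Moreover, $(a_1,\ldots,a_4)$ is a permutation of $(1,1,1,\alpha)$.
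We conclude $a_4 = 1$, using $b_4 = 0$ if $C = \emptyset$ and
$a_4 < \alpha$ if $C = \{4\}$. Hence $\alpha = n+1$.
If $C = \emptyset$, then $\beta + n \le 2$ leads to Numbers 16, 17 and 21.
If $C = \{4\}$, then $k = n+1$, so $n \ge 1$, and~\eqref{eq:fano} says
$nb_4 + n \le 2$. Thus $n = b_4 = 1$, which is Number 52.

\medskip\noindent
\emph{Case~(c).}
Let $C = \{5\}$ and $B = \{6,7\}$. The $b$-row has type
$(1,1,b_5;kb_5)$ with $k \ge 2$. By Lemma~\ref{lem:types}, this is
$(1^3;2)$, of index one. So the $b$-row has no negative entry and
$$
w_i = (a_i,0) \text{ for } i \le 4, \quad
w_5 = (a_5,1), \quad w_6 = (0,1), \quad w_7 = (-m,1), \quad \mu = 2w_5.
$$
For $i \le 4$, the entry $a_i$ divides $2a_5$ and is coprime to $a_5$.
Hence $a_i \le 2$. Two of $a_5,a_6,a_7$, say $a_j$ and $a_l$, have the same
parity. By Lemma~\ref{lem:triple}~(ii), the degrees $w_i,w_j,w_l$ generate
$\ZZ^2$. So $a_i$ is odd and thus equals one.
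Now~\eqref{eq:fano} says $a_5 + m \le 3$.
We obtain Numbers 26--28 for $m = 0$ and Numbers 69--71 for $m > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part II]
Assume $\alpha = 0$ and let $A = \{1,\ldots,p\}$.
By Proposition~\ref{prop:rows}~(i), we have $C = \emptyset$ and
$a_1 = \ldots = a_p = 1$. As the $b$-row has a zero, $(1,0)$ is a column and
$K = \ZZ^2$. The type of the $b$-row has length $s = 7-p$; let $\iota$ be
its index. Set
$$
B_0 \ := \ \{j; \ a_j = 0\},
\qquad\qquad
B_- \ := \ \{j; \ a_j < 0\}.
$$
For $j \in B_0$, we have $\mu = (\beta/b_j)w_j$ with an integral factor.
By Lemma~\ref{lem:relation}~(iii), a power of $T_j$ is a monomial of $g$
and $b_j < \beta$. Thus Lemma~\ref{lem:support}~(iii) forces
$|B_0| \ge 2$. Moreover, by~\eqref{eq:fano},
\begin{equation}
\label{eq:neg}
\sum_{j \in B_-} |a_j| \ < \ p.
\end{equation}

\noindent
\emph{Case~(a): $B_-$ is empty.}
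Then the type is non-linear and $g$ involves only the $T_j$ with
$j \in B$. With the $\ZZ$-graded ring
$R' := \CC[T_j; \ j \in B]/\bangle{g}$, we have
$$
R_g \ = \ R'[T_1,\ldots,T_p],
\qquad\qquad
\hat X \ = \ (\CC^p \setminus \{0\}) \times (\Spec R' \setminus \{0\}).
$$
So $R'$ is factorial and $\Spec R' \setminus \{0\}$ is smooth. The action
of $\CC^*$ on the latter is free, because every point has two non-zero
coordinates and the $b_j$ are pairwise coprime.
By Propositions~\ref{prop:converse} and~\ref{prop:cox}~(iv), the ring $R'$
is the Cox ring of a smooth Fano variety of Picard number one and
dimension $s-2$. As $\Spec R'$ is singular, this variety is neither $\PP_1$
nor $\PP_2$. Hence $s = 5$ and $p = 2$, and we may write $w_1 = (1,-n)$ and
$w_2 = (1,0)$ with $0 \le n < \iota$.
The six non-linear types with $s = 5$ give Numbers 58--68.

\medskip\noindent
\emph{Case~(b): $B_-$ is non-empty and the $b$-row has at least two zeros.}
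By Proposition~\ref{prop:rows}~(iv), we have $b_j = 1$ for $j \in B_-$.
So the type is non-linear, and~\eqref{eq:pointed} yields $w_i = (1,0)$ for
all $i \in A$.
If $p = 4$, then the type is $(1^3;2)$ and, say, $B_0 = \{5,6\}$. Then
$g|_{T_7=0}$ is a quadratic form in $T_5,T_6$, contradicting
Lemma~\ref{lem:relation}~(i).
If $p = 3$, then~\eqref{eq:neg} leaves $(-1,-1)$, $(-1)$ and $(-2)$ for the
negative part of the $a$-row. Together with the four non-linear types with
$s = 4$, this gives Numbers 22--25 and 40--47.
If $p = 2$, then the negative part is $(-1)$, and the six non-linear types
with $s = 5$ give Numbers 34--39.

\medskip\noindent
\emph{Case~(c): $B_-$ is non-empty and the $b$-row has only one zero.}
Then the $b$-row has $p-1 \ge 1$ negative entries, and~\eqref{eq:pointed}
yields $b_j \ge 2$ for all $j \in B_-$.

If $p \ge 3$, then the $b$-row is $(-1,-1,0,1,1,1,\beta)$ after
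renumbering, by Proposition~\ref{prop:rows}~(iii).
So $p = 3$, $B_- = \{7\}$ and $w_1 = w_2 = (1,-1)$.
Lemma~\ref{lem:triple}~(ii), applied to $w_7,w_1,w_2$, gives
$a_7 + \beta = \det(w_1,w_7) = 1$. With~\eqref{eq:neg}, we arrive at
Numbers 48 and 49.

If $p = 2$, then, by~\eqref{eq:neg} and~\eqref{eq:pointed}, we may assume
$B_- = \{7\}$ and
$$
w_1 = (1,-n), \qquad w_2 = (1,0), \qquad w_7 = (-1,b_7),
\qquad 1 \le n < \min(\iota, b_7).
$$
So the type is $(1^4,\beta;\beta)$, $(1^4,2;4)$ or $(1^3,2,3;6)$.
In each case, every prime factor of $\beta$ divides one of
$b_3,\ldots,b_7$. We claim $b_7 = n+1$.
Otherwise, some prime $q$ divides $\det(w_1,w_7) = b_7 - n$.
By Lemma~\ref{lem:triple}~(i) and $\alpha = 0$, the degree $\mu$ is an
integral multiple of $w_1 + w_7$. Thus $q$ divides $\beta$ and hence some
$b_j$ with $j \ge 3$.
If $j = 7$, then $b$ vanishes modulo $q$ on $w_7,w_1,w_2$.
If $j < 7$, then $na+b$ vanishes modulo $q$ on $w_1,w_j,w_7$.
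By Lemma~\ref{lem:triple}~(ii), a power of $T_7$ or of $T_1$ is a monomial
of $g$, contradicting $\alpha = 0$. This proves the claim.
The linear type gives Numbers 53, 55, 56 for $n = 1,2,3$.
The other two types force $n = 1$ and give Numbers 54 and 57.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part III]
Assume $\alpha < 0$. As in Part~II, we have $C = \emptyset$, $a_i = 1$ for
$i \in A$, and $K = \ZZ^2$. The $a$-row has a zero and, by
Lemma~\ref{lem:relation}~(ii), at least three negative entries.
Thus $|A| \le 3$.

We look at the gradient of $g$, as in~\cite[Prop.~3.6]{HLM}.
Take $i \in A$ and $j$ with $a_j = 0$. Then $g_{\{i,j\}} = 0$, so
$e_i + e_j$ lies in $\hat X$ and is a smooth point of $\bar X$.
Hence $g$ has a monomial $T_i^eT_j^fT_k$ with $e,f \ge 0$, and this implies
$a_k \le \alpha$. By~\eqref{eq:fano},
$$
1 \ \le \ a_1 + \ldots + a_7 - \alpha
\ \le \ |A| - \sum_{l \in B, \, l \ne k} |a_l|
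\ \le \ 3 - 2.
$$
So we have equality throughout and, after renumbering, the $a$-row is
$$
(1,1,1,0,-1,-1,\alpha).
$$
At most two of the $c_i$ in a type exceed one. Therefore one of
$b_5,b_6,b_7$ equals one, and~\eqref{eq:pointed} yields
$b_1 = b_2 = b_3 = 0$.
By Proposition~\ref{prop:rows}~(iv), for $j \ge 4$ we have $b_j = 1$
unless $\mu = hw_j$ with an integer $h \ge 2$.
Thus $b_4 = b_7 = 1$, and each of $b_5,b_6$ equals $1$ or
$\beta/|\alpha|$. As $b_5,b_6$ are coprime, we may assume $b_6 = 1$.

If $b_5 > 1$, then $b_5 < \beta$, the type is $(1^3,2;4)$ and
$\alpha = -2$. This is Number 33.
Let $b_5 = 1$. Then $\beta \le 3$. Being irreducible and not linear,
$g|_{T_7=0}$ is not a form in $T_5,T_6$ alone.
As $a+b$ takes the values $1,1,1,1,0,0$ on $w_1,\ldots,w_6$, we conclude
$\alpha + \beta > 0$. This leaves Numbers 13, 14 and 15.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part IV]
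Fix an item of the table. Write $w_i = (a_i,b_i)$ and
$\mu = (\alpha,\beta)$, define $A,B,C$ as in Setting~\ref{set:main} and
put $\varrho := \cone(\mu)$. The vector
$\kappa := w_1 + \ldots + w_7 - \mu$ is listed under $-\KKK$ and has positive
coordinates. We have $|A|,|B| \ge 2$ and $|C| \le 1$, and the table shows
the following.
\begin{enumerate}
\item[(P1)]
For every $i \in A$, the numbers $\det(w_i,w_j)$, where $j \notin A$, are
positive and pairwise coprime. In particular, the grading is pointed.
\item[(P2)]
If $w_j \in \varrho$, then $j \notin A$ and $\mu = kw_j$ with
$k \in \ZZ_{\ge 2}$. If $j \in C$, then $w_j \in \varrho$.
\item[(P3)]
For $i \in A$ and $j \in B$ with $w_j \notin \varrho$, we have
$\det(w_i,w_j) = 1$, with at most one exception per item: the pair
$(2,-1),(0,1)$ in Numbers 21, 52 and the pair $(1,0),w_7$ in Numbers 48, 49,
53--57. For these pairs, $\mu \in \ZZ_{\ge 0}w_i + \ZZ_{\ge 0}w_j$.
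\item[(P4)]
The numbers of degrees $w_i$ lying before, on and after $\varrho$, in
counter-clockwise order, form one of the triples
$$
\qquad
(4,0,3), \ (4,1,2), \ (3,1,3), \ (3,2,2), \ (3,3,1), \ (2,4,1), \ (2,5,0).
$$
\end{enumerate}
Let $g \in S_\mu$ be general. In particular, all monomials of degree $\mu$
occur in $g$. We check the hypotheses of Proposition~\ref{prop:converse}
for $u = \kappa$.

\medskip\noindent
\emph{Factoriality.}
A vertex of $\Delta$ is supported either on one index $j$ with
$w_j \in \varrho$, or on two indices whose degrees lie on opposite sides of
$\varrho$. In the first case it is integral by~(P2), and for a pair from
$A \times B$ it is integral by~(P3).
Other pairs occur only for $\alpha < 0$, that is, in Numbers 13--15 and 33.
They are $(4,5)$, $(4,6)$ and $(4,7)$. The first two give bases of $\ZZ^2$,
and $\mu = (\beta-1)w_4 + w_7$. So $\Delta$ has integral vertices.

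If there are $w_i$ with $i \in I$ on both sides of $\varrho$, then
$\dim \Delta_I = |I|-2$. Otherwise, $\Delta_I$ is a simplex with one vertex
for each $i \in I$ with $w_i \in \varrho$.
Thus, by~(P4), Proposition~\ref{prop:ufd} applies: $R_g$ is factorial and
the $T_i$ are pairwise non-associated primes.

\medskip\noindent
\emph{Semistable points.}
Let $U \subseteq \CC^7$ consist of the points whose support meets both $A$
and $B$. If $l \in C$, then $g_{A \cup C}$ and $g_{B \cup C}$ are non-zero
multiples of a power of $T_l$, by~(P2).
So every point of $\bar X \setminus U$ is supported in $A$ or in $B$.
Consequently,
$$
\hat X \ := \ \bar X^{ss}(\kappa) \ = \ \bar X \cap U.
$$
The complement is covered by sets $V(T_i,T_j)$ with $i \ne j$ and thus has
codimension at least two in $\bar X$.

\medskip\noindent
\emph{Freeness.}
Suppose that $x \in \hat X$ has support $I$ and the $w_i$ with $i \in I$ do
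not generate $\ZZ^2$. Then all $\det(w_i,w_j)$ with $i,j \in I$ have a
common prime factor. By~(P1), the set $I \setminus A$ consists of a single
index $j \in B$. If $w_j \in \varrho$, then the only monomial of $g_I$ is a
power of $T_j$. If not, then $I$ is the exceptional pair of~(P3), and again
$g_I$ has exactly one monomial. Both contradict $g(x) = 0$.

\medskip\noindent
\emph{Smoothness.}
By Bertini's theorem, $\hat X$ is smooth outside the common zeros of the
monomials of degree $\mu$. As $\Delta$ has integral vertices, there is such
a monomial in $T_i,T_j$ whenever $\mu \in \cone(w_i,w_j)$.
For $\alpha \ge 0$, this applies to all $i \in A$ and $j \in B$, so there
are no common zeros in $U$.
For $\alpha < 0$, it applies to all $i \in A$ and $j \ge 5$. So a common
zero $x \in U$ satisfies $x_5 = x_6 = x_7 = 0$ and $x_4 \ne 0$.
The restriction of $\partial g / \partial T_7$ to $V(T_5,T_6,T_7)$ has
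degree $(0,\beta-1)$ and is a non-zero multiple of $T_4^{\beta-1}$.
Hence $\hat X$ is smooth at $x$ as well.

\medskip
By Proposition~\ref{prop:converse}, the quotient $X = \hat X/H$ is a smooth
projective fourfold with divisor class group $\ZZ^2$, Cox ring $R_g$ and
ample class $\kappa$. By~(P2), the relation $g$ has no linear term, so the
$T_i$ are a minimal system of generators.
Proposition~\ref{prop:cox}~(iv) gives $-\KKK = \kappa$. Thus $X$ is Fano.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part V]
We compute $\KKK^4$. The variety $X$ is a hypersurface of class $\mu$ in the
simplicial toric fivefold $Z$ obtained as the quotient by $H$ of the set of
points of $\CC^7$ whose support meets $A$ and $B \cup C$.
View $w_k$ as the linear form $a_kx + b_ky$.
By~\cite[Sec.~12.5]{CLS}, the rational Chow ring of $Z$ is
$$
\QQ[x,y] \Big/
\Bigl\langle \, \prod_{i \in A} w_i, \ \prod_{j \notin A} w_j \Bigr\rangle,
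$$
and for $i \in A$, $j \notin A$ the product of the $w_k$ with $k \ne i,j$
has degree $1/\det(w_i,w_j)$.
Assign to a quintic form $F$ the sum of the residues of
$F(t,1)/\prod_k (a_kt+b_k)$ at the points of
$P := \{-b_i/a_i; \ i \in A\}$.
This functional vanishes on the multiples of the first relation, as there
are no poles in $P$, and on those of the second one by the residue theorem.
On the above product it takes the value $1/\det(w_i,w_j)$.
So it is the degree map. With $-\KKK = (\kappa_1,\kappa_2)$ we obtain
$$
\KKK^4
\ = \
\sum_{t_0 \in P} \Res_{t = t_0}
\frac{(\kappa_1t + \kappa_2)^4 (\alpha t + \beta)}
{(a_1t + b_1) \cdots (a_7t + b_7)}.
$$
Inserting the data gives the last column of the table. For Number 69, for
instance, we get the coefficient of $t^3$ in $2(2t+1)^4/(1-t)$, which is
$2(1+8+24+32) = 130$. For Number 53, the function
$2(t+3)^4/(t(t-1)(2-t))$ has residues $-81$ at $0$ and $512$ at $1$, with
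sum $431$.

Finally, we separate the items. The $w_i$ are the degrees of a minimal
system of homogeneous generators of the Cox ring, and
$\mu = w_1 + \ldots + w_7 + \KKK$. So an isomorphism between two of our
fourfolds induces an automorphism $\varphi$ of $\ZZ^2$ matching their
specifying data, up to order.
In every item, the data determine the positive quadrant: discard $w_i$ if
it is the only generator degree on $\cone(\mu)$, and take the rays of the
remaining degrees that are closest to $-\KKK$ on either side.
Thus $\varphi$ is the identity or the swap of the coordinates.
In the first case, the two items coincide. In the second case, both items
have $\alpha > 0$, because all items have $\beta > 0$.
All items with $\alpha > 0$ satisfy $|A| \ge |B|$, so ours have $|A| = |B|$.
Hence they are among Numbers 29--32 and 50--52, which have pairwise
different values of $\KKK^4$.
\end{proof}

\end{document}
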